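\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\ptime}{\mathsf{P}}
\newcommand{\mc}{\mathcal}
\DeclareMathOperator{\tm}{time}
\DeclareMathOperator{\blk}{blk}
\DeclareMathOperator{\bad}{bad}

\title{The Degrees Which Are Low for Speed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An oracle is low for speed if it gives at most a polynomial advantage in deciding any computable language. Bienvenu and Downey asked which sets are Turing equivalent to such an oracle. We give an answer which does not mention running times: a set is truth-table equivalent to a low for speed oracle if and only if the computable trees on which it is a path have a uniformly computable base. We then classify the ways in which lowness for speed can occur in a countable initial segment of the hyperimmune-free degrees. Every countable upper semilattice with least element is isomorphic to such an initial segment in which the low for speed degrees form any prescribed nonempty downward closed subset, and no other subsets are possible. The two-element semilattice gives the theorem of Downey and Harrison-Trainor that a minimal degree can be low for speed. The proof uses a forcing in which the generic is allowed to leave each splitting tree a small proportion of the time.
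\end{abstract}

\section{Introduction}

An oracle can help a machine in two ways. It can let the machine decide an undecidable language, and it can shorten a computation which the machine could have carried out anyway. The second effect has been studied since the 1970s, for polynomial time by Baker, Gill, and Solovay \cite{BGS} and for arbitrary time bounds by Lynch, Meyer, and Fischer \cite{LMF}. In computability theory an oracle which makes no difference to some notion is called low for that notion, and one looks for a description of the low oracles in which the notion no longer appears. A model result is the theorem of Nies \cite{Nies} that the oracles low for Martin-L\"of randomness are the $K$-trivial sets.

Allender proposed a lowness notion for running times. Write $\tm(\Phi^X,x)$ for the number of steps taken by the machine $\Phi$ with oracle $X$ on input $x$. We adopt the usual convention that machines read their whole input, so that this number exceeds $|x|$. The oracle $X$ is \emph{low for speed} if, whenever $\Phi^X$ decides a computable language $R$, there are an ordinary machine $M$ deciding $R$ and a polynomial $p$ such that
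\[ \tm(M,x)\le p(\tm(\Phi^X,x)) \quad\text{for all } x. \]
The computable oracles with this property are those in $\ptime$. Allender asked whether there are others.

\begin{theorem}[Bayer--Slaman \cite{Bayer}]
Some non-computable c.e.\ set is low for speed.
\end{theorem}

Call a Turing degree low for speed if one of its members is. The known results about these sets and degrees do not follow an obvious pattern. Bayer showed that c.e.\ sets of promptly simple degree are not low for speed, and that the low for speed sets are comeager exactly if $\ptime=\mathsf{NP}$. Bienvenu and Downey \cite{BD} showed that they have measure zero, that no nonzero low c.e.\ degree is low for speed although some high c.e.\ degrees are, and that the low for speed degrees are closed neither downwards nor under join. They regarded a precise characterization as out of reach, and they posed the following problem.

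\begin{question}
Which sets are Turing equivalent to a low for speed set?
\end{question}

\noindent Downey and Harrison-Trainor \cite{DHT} then showed, by an intricate combination of forcing and full approximation, that a set of minimal degree can be low for speed.

Our first theorem answers the question in terms of computable trees.

\begin{definition}
A \emph{uniform base} for $X\in 2^\omega$ is a uniformly computable sequence of trees $U_0,U_1,\ldots$ such that for every computable tree $T$ with $X\in[T]$ there is an $i$ with $X\in[U_i]$ and $U_i\subseteq T$.
\end{definition}

\noindent The inclusion is between sets of strings, and $X$ need not be a path through every $U_i$. Say that $X$ has \emph{computable overhead} if there is a single nondecreasing computable function $h$ such that, whenever $\Phi^X$ decides a computable language, some ordinary machine decides it in time $h(\tm(\Phi^X,x))$ for almost all $x$.

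\begin{theorem}\label{thm:char}
The following are equivalent for any set $X$.
\begin{enumerate}
\item $X$ has a uniform base.
\item $X$ is truth-table equivalent to a low for speed set.
\item $X$ is truth-table reducible to a low for speed set.
\item $X$ has computable overhead.
\end{enumerate}
In particular, a Turing degree is low for speed if and only if it contains a set with a uniform base.
\end{theorem}

So polynomials play no role at the level of degrees. Either a degree is low for speed, or every one of its members gives speed-ups exceeding every computable bound. There is also an exact criterion for an individual oracle to be low for speed (Proposition \ref{prop:sets}).

If $X$ has hyperimmune-free degree, then every set computable from $X$ is truth-table reducible to $X$ \cite{Jockusch}. Hence a hyperimmune-free degree is low for speed if and only if all of its members have uniform bases, and among the hyperimmune-free degrees lowness for speed is closed downwards. Our main theorem says that in countable initial segments this is the only restriction.

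\begin{theorem}\label{thm:main}
Let $\Lambda$ be a countable upper semilattice with least element, and let $D\subseteq\Lambda$ be nonempty. The following are equivalent.
\begin{enumerate}
\item There is an isomorphism $a\mapsto\mathbf{x}_a$ from $\Lambda$ onto an initial segment of the Turing degrees, consisting of hyperimmune-free degrees, such that $\mathbf{x}_a$ is low for speed exactly when $a\in D$.
\item $D$ is closed downwards.
\end{enumerate}
\end{theorem}

Lachlan and Lebeuf \cite{LL} proved that every such $\Lambda$ is isomorphic to an initial segment of the Turing degrees. Taking $D=\Lambda$ shows that their theorem holds inside the low for speed degrees, so every possible order type of a lower cone occurs below a low for speed degree. The case $|\Lambda|=2$ is the theorem of \cite{DHT}. Here are two further consequences.

\begin{corollary}\label{cor}
\leavevmode
\begin{enumerate}
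\item There are two minimal degrees which are low for speed and whose join is hyperimmune-free and not low for speed.
\item The first-order theory of the partial order of low for speed degrees is undecidable.
\end{enumerate}
\end{corollary}

Theorem \ref{thm:char} has a short proof. It uses the brute-force simulation of sparse oracles from \cite{Bayer,BD} and the connection between truth-table reductions and computable time bounds (see \cite{LMF}). It lets us replace efficient simulations by primitive recursive trees. Most of the paper is devoted to Theorem \ref{thm:main}, whose proof is self-contained. From \cite{DHT} we take the idea of keeping nodes which miss a split on the tree, with a lowered label, and splitting them later. We replace their labels and tree of outcomes by a bound on the density of missed splits, and this is flexible enough to be combined with lattice tables. Tables and their interpolants are classical \cite{LL,Lerman}. Our way of adding interpolants is a variant of a construction of Pudl\'ak \cite{Pudlak}, which Kjos-Hanssen \cite{KH} applied to initial segments.

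For hyperimmune degrees, Theorem \ref{thm:char} still quantifies over the members of the degree. We do not know a criterion which avoids this, even for c.e.\ degrees.

\section{Uniform bases}\label{sec:bases}

We identify languages with elements of $2^\omega$ in the usual way.

\begin{proof}[Proof of Theorem \ref{thm:char}]
(1)$\Rightarrow$(2). Let $(U_i)$ be a uniform base for $X$. Let $N$ be a machine which works in rounds $n=0,1,\ldots$. In round $n$ it lists the strings of length $n+1$ on each of $U_0,\ldots,U_n$ and then idles for $2^n$ steps. Let $g(n)\ge 2^n$ be the step at which round $n$ ends. Put
\[ Y=\{0^{g(n)} : X(n)=1\},\qquad Y_\sigma=\{0^{g(n)} : n<|\sigma|,\ \sigma(n)=1\}. \]
Then $Y\equiv_{tt}X$. We show that $Y$ is low for speed.

Suppose that $\Phi^Y=R$ is computable. Call a string $\sigma$ of length $n+1$ \emph{faulty} if, for some $x$, the computation $\Phi^{Y_\sigma}(x)$ halts in fewer than $g(n+1)$ steps with a value other than $R(x)$. Only finitely many $x$ need to be checked, so the strings with no faulty prefix form a computable tree $T$. A computation of fewer than $g(n+1)$ steps cannot distinguish $Y$ from $Y_{X\res(n+1)}$. Hence $X\in[T]$, and we can fix $i$ with $X\in[U_i]$ and $U_i\subseteq T$.

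To compute $R(x)$, do the following for $t=g(i),g(i)+1,\ldots$. Run $N$ for $t$ steps. This gives the $n\ge i$ with $g(n)\le t<g(n+1)$, the values $g(0),\ldots,g(n)$, and the strings $\sigma\in U_i$ of length $n+1$. There are at most $2^{n+1}\le 2t$ of these. Simulate each $\Phi^{Y_\sigma}(x)$ for $t$ steps, and output the first value found. That value is correct because $U_i\subseteq T$. Since $X\in[U_i]$, a value is found by the time $t=\max(g(i),\tm(\Phi^Y,x))$. The work for each $t$ is polynomial in $t+|x|$.

(2)$\Rightarrow$(3) is immediate.

(3)$\Rightarrow$(4). Let $X\le_{tt}Y$ with $Y$ low for speed. There is an increasing computable $f$ such that queries to $X$ of length at most $t$ can be answered from $Y$ in $f(t)$ steps. If $\Phi^X$ decides a computable language, in time $t=t(x)$, then the language can be decided without an oracle in time polynomial in $tf(t)$. For almost all $x$ this is at most $2^{tf(t)}$.

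(4)$\Rightarrow$(1). Let $h$ bound the overhead, and list the binary strings as $\sigma_0,\sigma_1,\ldots$. Given a computable tree $T$ with $X\in[T]$, let $R=\{x:\sigma_{|x|}\notin T\}$. With oracle $X$ we can decide $R$ by first testing whether $\sigma_{|x|}\prec X$, rejecting if so, and otherwise consulting $T$. When $\sigma_{|x|}\prec X$ this takes at most $q(|x|)$ steps, where $q$ is computable and independent of $T$. So there are a machine $M$ deciding $R$ and a constant $c$ such that $X$ is a path through the tree
\[ U_{M,c}=\{\sigma : \text{for all $n$ with $\sigma_n\preceq\sigma$, $M$ rejects $0^n$ within $h(q(n))+c$ steps}\}. \]
Since $M$ decides $R$, we have $U_{M,c}\subseteq T$. As $M$ and $c$ range over all machines and numbers, these trees form a uniform base.
\end{proof}

Membership in the last language $R$ depends only on the length of the input. So we get the same degrees if running time is measured as a worst-case function of input length. For individual oracles, all time bounds reduce to a separation property of polynomial time.

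\begin{proposition}\label{prop:sets}
$X$ is low for speed if and only if, whenever $E$ is computable and $E\subseteq H\in\ptime^X$, there is $E'\in\ptime$ with $E\subseteq E'\subseteq H$.
\end{proposition}

\begin{proof}
Suppose that $X$ is low for speed. With oracle $X$ we can decide $E$ so that the inputs outside $H$ are rejected in polynomial time. So some ordinary machine deciding $E$ rejects every $x\notin H$ within $p(|x|)$ steps, for a polynomial $p$. Let $E'$ consist of the inputs which it does not reject within that time.

Conversely, let $\Phi^X=R$ be computable. Put
\begin{align*}
E&=\{(x,b,1^t): b\ne R(x)\},\\
H&=\{(x,b,1^t):\Phi^X(x)\text{ does not output $b$ within $t$ steps}\},
\end{align*}
where $b\in\{0,1\}$, and take $E'\in\ptime$ between them. On input $x$, search for the least $t$ such that $(x,b,1^t)\notin E'$ for some $b$. Then $b=R(x)$ and $t\le\tm(\Phi^X,x)$.
\end{proof}

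It will be convenient to work outside of $2^{<\omega}$. A \emph{space} is a tree whose levels are finite and can be listed computably. We write $|\tau|$ for the level of a node. The definition of a uniform base makes sense for a path through any space. For paths $X,Y$ through spaces, $X\le_{tt}Y$ means that there are total computable functions $u$ and $\psi$, with $u$ strictly increasing, such that $X\res n=\psi(n,Y\res u(n))$ for all $n$. For sets this is the usual notion. Every path is truth-table equivalent to the set of codes of its nodes, so by the next lemma Theorem \ref{thm:char} applies to paths.

\begin{lemma}\label{lem:tt}
If $X\le_{tt}Y$ and $Y$ has a uniform base, then so does $X$.
\end{lemma}

\begin{proof}
Let $(U_i)$ be a uniform base for $Y$. Let $V_i$ consist of the nodes $\rho$ such that, for each $n\le|\rho|$, we have $\rho\res n=\psi(n,\sigma)$ for some $\sigma\in U_i$ on level $u(n)$. Given a computable tree $T$ with $X\in[T]$, let $T'$ consist of the $\sigma$ such that $\psi(n,\sigma\res u(n))\in T$ whenever $u(n)\le|\sigma|$. Then $Y\in[T']$. If $Y\in[U_i]$ and $U_i\subseteq T'$, then $X\in[V_i]$ and $V_i\subseteq T$.
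\end{proof}

\section{The construction in a simple case}\label{sec:idea}

We have already seen that (1) implies (2) in Theorem \ref{thm:main}. For the converse, fix $\Lambda$, with least element $0$, and a downward closed $D\ni0$. For each $a\in\Lambda$ we will build a space $Q_a$ and a path $X_a$ through it, with $X_a\le_{tt}X_b$ whenever $a\le b$. The requirements are:
\begin{description}
\item[$\mc M_{a,\Phi}$:] If $\Phi^{X_a}$ is total, then it is computably bounded and truth-table equivalent to some $X_b$.
\item[$\mc N_{a,b,\Phi}$ (for $a\not\le b$):] $\Phi^{X_b}\ne X_a$.
\item[$\mc L_{b,T}$ (for $b\in D$):] If $X_b\in[T]$, then $X_b\in[V]$ for some primitive recursive tree $V\subseteq T$.
\item[$\mc S_{a,U}$ (for $a\notin D$):] $U$ is not a uniform base for $X_a$.
\end{description}
Here $T$ ranges over the computable subtrees of $Q_b$, and $U$ over the uniformly computable sequences of subtrees of $Q_a$. The primitive recursive trees can be listed as a uniformly computable sequence, so the $\mc L$ requirements give $X_b$ a uniform base.

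The rest of this section is motivation only. Suppose that we are building a single path $X$ of minimal degree, and have confined it to a tree $S$. To meet $\mc L_T$ we would like either to send $X$ through a node of $S$ which is not on $T$, or to conclude that $S\subseteq T$. The first move is impossible if the node is a dead end, and the second is useless unless $S$ is primitive recursive. A Spector splitting tree has no dead ends, but the search for its splits may take far too long. This is the conflict identified in \cite{DHT}.

We resolve it by allowing $X$ to miss some splits. Divide the levels into blocks. In each block we search for pairwise splitting extensions of all the nodes at the bottom of the block, and call these extensions \emph{selected}. The block does not end until the search is over. So at the end of the block it is easy to tell whether a node has passed through a selected extension. For some $j\ge3$, we require $X$ to do so in all but a fraction $1/j$ of the blocks. Two distinct paths obeying this rule are both selected in infinitely many blocks, and so they split.

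The nodes which have obeyed the rule so far form a primitive recursive tree $S^j$. It has dead ends, because a node may have used up its allowance and also missed the selected extensions in a block which is still open. But a node which obeys the stricter rule for $2j$ can afford one more miss. So every node of $S^{2j}$ is extendible in $S^j$. Now we can meet $\mc L_T$. If some node of $S^{2j}$ is not on $T$, we go through it. Otherwise we promise to stay on $S^{2j}$.

The largest $j$ for which a node obeys the rule will be called its \emph{credit}. Each splitting requirement adds another layer of blocks. For a general $\Lambda$, the nodes will carry equivalence relations, and we will need to interpolate between two nodes while losing only a controlled amount of credit. To meet an $\mc S$ requirement we will forbid a computable set of nodes which is chosen slowly. This will be visible in $X_a$ but not in any $X_b$ with $b\in D$.

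\section{Tables and systems}

The letters $L,L'$ denote finite subsets of $\Lambda$ which contain $0$ and are closed under join. Each of these is a lattice, and meets are computed in the finite lattice at hand.

\subsection{Tables}

An \emph{$L$-set} is a finite set with equivalence relations $\equiv_a$ for $a\in L$, such that $\equiv_0$ relates all pairs and $x\equiv_b y$ implies $x\equiv_a y$ when $a\le b$. It is a \emph{table} if for all $x,y$ there is a greatest $a$ with $x\equiv_a y$. We denote this element by $d(x,y)$. Distinct points may be related by every $\equiv_a$. A \emph{map} between $L$-sets is a function which preserves each $\equiv_a$. It is \emph{faithful} if it also preserves each $\not\equiv_a$.

A \emph{chain of type $(a,b)$} is obtained from six tables $G_1,\ldots,G_6$, each with two distinct marked points $z_{i-1},z_i\in G_i$, where $d(z_{i-1},z_i)=a$ for odd $i$ and $d(z_{i-1},z_i)=b$ for even $i$. We glue $G_i$ to $G_{i+1}$ at $z_i$, and let $\equiv_c$ be generated by the relations $\equiv_c$ of the pieces. The \emph{ends} of the chain are $z_0$ and $z_6$. A function on a chain is a map if and only if it is a map on each piece.

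\begin{lemma}\label{lem:attach}
Let $\Theta$ be a table, let $u\equiv_{a\wedge b}v$ in $\Theta$, and let $G$ be a chain of type $(a,b)$. Glue $z_0$ to $u$ and $z_6$ to $v$, and let each $\equiv_c$ be generated by those of $\Theta$ and $G$. The result is a table in which $\Theta$ is included faithfully. If a point of $G$ is $\equiv_c$ to a point of $\Theta$, then it is $\equiv_c$ in $G$ to an end.
\end{lemma}

\begin{proof}
The seven pieces $\Theta,G_1,\ldots,G_6$ form a cycle. If $c\le a\wedge b$, then in each piece the two junction points are $\equiv_c$. Conversely, any three consecutive pieces include a $G_i$ with $i$ odd and one with $i$ even. So if a sequence of $\equiv_c$-steps crosses three consecutive pieces from junction to junction, then $c\le a\wedge b$. In particular, going around the cycle creates no new equivalences within a piece. Thus each piece is included faithfully.

Let $x$ and $y$ lie in different pieces. Then $x\equiv_c y$ if and only if one of the two routes around the cycle from $x$ to $y$ consists of $\equiv_c$-steps, one in each piece visited. For each route, the $c$ for which this holds form a principal ideal of $L$. There are five intermediate pieces in all, so one route crosses at least three. If that route works for $c$, then $c\le a\wedge b$, and the other route works as well. So there is a greatest $c$ with $x\equiv_c y$. The last statement holds because every route from $G$ to $\Theta$ passes through an end.
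\end{proof}

\begin{lemma}\label{lem:free}
From an $L$-set $B$ and $s\ge1$ we can construct, primitive recursively, a table $\Theta(B,s)$, a map $g\colon\Theta(B,s)\to B$, and a \emph{depth} in $\{0,\ldots,s\}$ for each point, with the following properties. Let $\varphi\colon G\to B$ be a map with $|G|\le s$, and let $C$ be an $\equiv_e$-class of $\Theta(B,s)$ with $e\ne0$, or the empty set.
\begin{enumerate}
\item If $G$ is a table, there is a faithful map $\chi\colon G\to\Theta(B,s)$ with $g\chi=\varphi$ whose values have depth $s$ and lie outside $C$.
\item Suppose that $G$ is a chain of type $(a,b)$, that $u\equiv_{a\wedge b}v$ have depth greater than $r\ge 0$, and that $g(u)=\varphi(z_0)$ and $g(v)=\varphi(z_6)$. Then there is a map $\chi$ with $g\chi=\varphi$, $\chi(z_0)=u$, and $\chi(z_6)=v$, whose values have depth at least $r$, and such that $\chi(x)\notin C$ unless $x$ is $\equiv_e$ to an end.
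\end{enumerate}
\end{lemma}

\begin{proof}
We consider only those $G$ whose universe is an initial segment of $\{1,\ldots,s\}$. Let $\Theta^s$ be the disjoint union of two copies of $G$ for each table $G$ and each map $\varphi\colon G\to B$. Points of different copies are related only by $\equiv_0$. Given $\Theta^{r+1}$, form $\Theta^r$ by attaching, one after another, two copies of $G$ for each $(G,\varphi,u,v)$ as in (2) with $u,v\in\Theta^{r+1}$. On each copy let $g$ be $\varphi$. Put $\Theta(B,s)=\Theta^0$, and let the depth of a point be the greatest $r$ such that it is in $\Theta^r$.

By Lemma \ref{lem:attach}, each step gives a table which faithfully includes the previous one. The function $g$ is a map because the relations are generated by those of the copies. In (1), $C$ meets at most one of the two copies. In (2), a point of the later copy which is not $\equiv_e$ to an end is not $\equiv_e$ to any point of the earlier copy. So one of the two copies is as required.
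\end{proof}

\subsection{Systems}

We will use triples $(S,\ell,F)$ of the following kind.
\begin{itemize}
\item $S$ is a tree with a single root. Each level $S_n$ is an $L$-table, and the predecessor function $S_{n+1}\to S_n$ is a map. This finite structure is a primitive recursive function of $n$.
\item $\ell\colon S\to\omega$ is primitive recursive, with $\ell(\tau)\le|\tau|$. We call $\ell(\tau)$ the \emph{credit} of $\tau$.
\item $F$ assigns to each $e\in L\setminus D$ a computable set of nodes, closed under $\equiv_e$. These nodes are \emph{$e$-forbidden}. A node is \emph{forbidden} if it is $e$-forbidden for some $e$.
\end{itemize}
For $\sigma\preceq\tau$, the \emph{floor} of $\tau$ over $\sigma$ is the least credit of a node $\rho$ with $\sigma\preceq\rho\preceq\tau$. We call $\tau$ a \emph{clean} extension of $\sigma$ if no $\rho$ with $\sigma\prec\rho\preceq\tau$ is forbidden.

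An \emph{extension} of a map $\varphi\colon G\to S_n$ is a map $\psi\colon G\to S_m$ with $\varphi(x)\preceq\psi(x)$ for all $x$. We speak of its floors and its cleanness pointwise, and its \emph{credits} are the numbers $\ell(\psi(x))$. Given a constant $\kappa\ge1$, we say that $\psi$ is \emph{safe} if it is clean and its floor at each $x$ is at least $\lfloor\ell(\varphi(x))/\kappa\rfloor$.

\begin{definition}
$(S,\ell,F)$ is an \emph{$L$-system with constant $\kappa$} if it has the following extension and interpolation properties.
\begin{itemize}
\item[(E)] Every map from a table to a level of $S$ has safe faithful extensions whose credits are all as large as we like.
\item[(I)] For every chain $G$, of type $(a,b)$ say, and every $j\ge1$, there is a $J$ for which the following holds. Let $\varphi\colon G\to S_n$ have credits at least $J$. Let $\alpha\equiv_{a\wedge b}\beta$ in $S_m$ extend $\varphi(z_0)$ and $\varphi(z_6)$ respectively, with floors at least $J$. Then $\varphi$ has an extension $\psi$ with $\psi(z_0)=\alpha$, $\psi(z_6)=\beta$, and floors at least $j$. Moreover, unless $x$ is $\equiv_e$ to an end, no $\rho$ with $\varphi(x)\prec\rho\preceq\psi(x)$ is $e$-forbidden.
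\end{itemize}
\end{definition}

We will use the following observations without comment. An extension of a faithful map is faithful. Since credits are bounded by levels, (E) gives arbitrarily long extensions, and by truncating them we get a safe extension to any given higher level. If $\psi$ is a safe extension of $\varphi\colon G\to S_n$, then any clean extension of $\psi$ with floors at least $n$ is again a safe extension of $\varphi$. In (I) we may always increase $J$. Finally, if $\alpha$ and $\beta$ in (I) are clean extensions, then $\psi$ is clean, because the $e$-forbidden nodes are closed under $\equiv_e$.

For $L=\{0\}$ there is a \emph{trivial system} with constant $1$. It has one node on each level, $\ell(\tau)=|\tau|$, and no forbidden nodes. The next lemma adds new elements to $L$. We will also use it with $L'=L$, for the sake of part (2).

\begin{lemma}\label{lem:enlarge}
Let $(S,\ell,F)$ be an $L$-system with constant $\kappa$, and let $L\subseteq L'$. There are an $L'$-system $(S',\ell',F')$ with constant $\kappa$ and a primitive recursive level-preserving tree homomorphism $\pi\colon S'\to S$ which preserves $\equiv_a$ for $a\in L$, such that $\ell'\le\ell\pi$, $F'$ is the preimage of $F$, and every node of $S$ has a preimage with the same credit. Moreover:
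\begin{enumerate}
\item In {\upshape(E)} for $S'$, the extension $\psi$ can be chosen so that $\pi\psi$ is faithful for the relations $\equiv_a$ with $a\in L$.
\item Let $e\in L'\setminus D$. If we computably declare at most one further $\equiv_e$-class on each level to be $e$-forbidden, we still have a system with constant $\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $a\in L'$ let $a^*$ be the greatest element of $L$ below $a$. Forgetting the relations outside $L$ turns an $L'$-table into an $L$-table, and a chain of type $(a,b)$ into one of type $(a^*,b^*)$. Note that $(a\wedge b)^*$ is the meet of $a^*$ and $b^*$ in $L$.

Let $S'_0$ be a single node. Given $S'_n$ and $\pi$ on it, let
\[ B_n=\{(\sigma,\tau)\in S'_n\times S_{n+1}:\pi\sigma\prec\tau\}. \]
Make this an $L'$-set by putting $(\sigma,\tau)\equiv_a(\sigma',\tau')$ if $\sigma\equiv_a\sigma'$ and $\tau\equiv_{a^*}\tau'$. Let $s_n=n+1+\max_{i\le n}|S'_i|$ and $S'_{n+1}=\Theta(B_n,s_n)$. The two components of $g\colon S'_{n+1}\to B_n$ give the predecessor function and $\pi$. Let $\ell'(\rho)$ be the minimum of $\ell(\pi\rho)$ and the depth of $\rho$, with credit $0$ at the root. All of this is primitive recursive. A node of $S'_{n+1}$ of depth $s_n$ has the same credit as its image. So Lemma \ref{lem:free}(1), applied level by level to a one-point table, gives preimages with the same credit.

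We verify (E) and (I) with extra forbidden classes as in (2), possibly none.

For (E), let $\varphi\colon G\to S'_n$, and suppose first that $|G|\le s_n$. Apply (E) in $S$ to $\pi\varphi$, obtaining $\bar\psi\colon G\to S_m$ with $m>n$. We lift $\bar\psi$ one level at a time. A lift $G\to S'_i$, together with the truncation of $\bar\psi$ to level $i+1$, is an $L'$-map $G\to B_i$. Lemma \ref{lem:free}(1) lifts this faithfully to $S'_{i+1}$, at depth $s_i$ and avoiding the extra class. Above level $n$ the credits agree with those in $S$. This proves (E) and (1) for such $G$. For a larger $G$, first apply this case to the identity map of $S'_n$, asking for credits at least $\max(|G|,\kappa n)$. Compose with $\varphi$, and then apply the case again.

For (I), let $J_0$ be given by (I) in $S$ for $G$ and $j$, and put $J=\max(J_0,j+1,|G|)$. Let $\varphi,\alpha,\beta$ be as in (I). Then $n\ge|G|$. Apply (I) in $S$ to $\pi\varphi,\pi\alpha,\pi\beta$. Lift the result level by level using Lemma \ref{lem:free}(2), with the predecessors of $\alpha$ and $\beta$ as $u$ and $v$. These have depth greater than $j$, so the lifts have depth at least $j$, and hence credit at least $j$. The clause about forbidden nodes follows from the same clause in $S$ and from the avoidance of $C$ in Lemma \ref{lem:free}(2).
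\end{proof}

\section{Construction}

\subsection{Procedure for selecting extensions}

Fix a system $(S,\ell,F)$ with constant $\kappa$, and a level $k_0$. A \emph{goal} is a decidable property $P(k,g,\psi)$. It is \emph{attainable} if, whenever $n\ge k\ge k_0$ and $g\colon\Theta\to S_n$ is a map on a table with at least two points, $g$ has a safe faithful extension $\psi$ with credits at least $k$ which satisfies $P(k,g,\psi)$.

\medskip

\noindent\textit{Input:} The system, the level $k_0$, and an attainable goal $P$.

\noindent\textit{Output:} A new credit function $\ell^+\le\ell$.

\smallskip

\noindent\textit{Procedure.} Put $n_{k_0}=k_0$. Given $n_k$, let $\Theta_k=\Theta(S_{n_k},k+|S_{n_k}|)$, with its map $g_k\colon\Theta_k\to S_{n_k}$. Using a fixed algorithm with input $(k,n_k)$, search for a safe faithful extension $\psi_k\colon\Theta_k\to S_{m_k}$ of $g_k$ which has credits at least $k$ and satisfies $P(k,g_k,\psi_k)$. If the search takes $t_k$ steps, put
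\[ n_{k+1}=m_k+t_k+1. \]
\emph{Block $k$} runs from level $n_k$ to level $n_{k+1}$, and its \emph{selected part} runs from $n_k$ to $m_k$.

For a node $\tau$, let $\blk(\tau)$ be the greatest $k$ with $n_k\le|\tau|$, or $k_0$ if there is none. The blocks $k$ with $k_0\le k<\blk(\tau)$ are \emph{completed} at $\tau$. Such a block is \emph{$j$-good} for $\tau$ if $\tau$ extends $\psi_k(u)$ for some $u\in\Theta_k$ of depth at least $j$. Let $\bad_j(\tau)$ be one more than the number of completed blocks which are not $j$-good for $\tau$. This is nondecreasing in $j$. Define
\[ \ell^+(\tau)=\max\{j\le\ell(\tau) : j\cdot\bad_j(\tau)\le\blk(\tau)\}. \]
\textit{End of procedure.}

\medskip

The blocks completed by level $n$, together with their maps $\psi_k$, can be found by at most $n$ searches of at most $n$ steps each. So $\ell^+$ is primitive recursive, however slow the searches are. It agrees with $\ell$ on levels up to $k_0$.

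\begin{lemma}\label{lem:select}
\leavevmode
\begin{enumerate}
\item $(S,\ell^+,F)$ is a system with constant $2\kappa^2$.
\item Let $Y$ and $Z$ be paths along which $\ell^+$ is eventually at least $3$. Then for infinitely many $k$, both $Y$ and $Z$ pass through the range of $\psi_k$.
\item Suppose that $\hat F$ is obtained from $F$ by forbidding further nodes on the levels $n_k$ only, and that $(S,\ell,\hat F)$ is a system with constant $\kappa$. Then $(S,\ell^+,\hat F)$ is a system with constant $2\kappa^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (2), take $k$ large. Among the $k-k_0$ blocks completed by level $n_k$, at most $k/3$ fail to be $3$-good for $Y$, and likewise for $Z$. So at least $k/3-k_0$ are $3$-good for both.

Since $m_k<n_{k+1}$, each $\psi_k$ is still clean with respect to $\hat F$. So the following proof of (1), using the properties of $(S,\ell,\hat F)$, also proves (3). In it, ``credit'', ``floor'', and ``safe'' refer to $\ell$.

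\smallskip

\textit{Property} (E). Let $\varphi\colon G\to S_n$, and let $k$ be least with $n_k\ge n$. Extend $\varphi$ safely to level $n_k$. In each block $i\ge k$ proceed as follows. Lift the current map to $\Theta_i$ with all depths at least $i$. If $|G|\le i$, do this faithfully by Lemma \ref{lem:free}(1). Otherwise, compose the current map with such a lift of the identity map of $S_{n_i}$. Then apply $\psi_i$, and extend safely from level $m_i$ to level $n_{i+1}$. This gives clean extensions of $\varphi$ to all levels, and they are eventually faithful.

Fix $x\in G$ and put $t=\ell^+(\varphi(x))$. Then $t\le\blk(\varphi(x))\le k$. Consider the nodes $\rho\succeq\varphi(x)$ on the path of $x$. Up to level $m_k$ their credits are at least $\lfloor t/\kappa^2\rfloor$. Between levels $m_i$ and $m_{i+1}$ they are at least $\lfloor i/\kappa^2\rfloor$. Every block $i\ge k$ is $i$-good for the path. Hence
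\[ \bad_t(\rho)\le\bad_t(\varphi(x))+1\le2\bad_t(\varphi(x)). \]
Since $t\cdot\bad_t(\varphi(x))\le\blk(\varphi(x))\le\blk(\rho)$, it follows that $\ell^+(\rho)\ge\lfloor t/2\kappa^2\rfloor$. Also, for each $J$ the function $\bad_J$ is bounded along the path, while $\ell$ and $\blk$ tend to infinity. So $\ell^+$ tends to infinity along the path. This proves (E).

\smallskip

\textit{Property} (I). Given $G$ and $j$, let $J_0$ be given by (I) for $\ell$, with $\kappa j$ in place of $j$. Put $J=\max(J_0,|G|,3j)$. Let $\varphi\colon G\to S_n$ and $\alpha,\beta\in S_m$ satisfy the hypothesis of (I) for $\ell^+$ and $J$. Call block $k$ \emph{shared} if $n\le n_k$, $n_{k+1}\le m$, and it is $J$-good for both $\alpha$ and $\beta$. A shared block has $k\ge\blk(\varphi(z_0))\ge J$.

The selected parts of the shared blocks cut the levels from $n$ to $m$ into stretches. We extend $\varphi$ alternately through a stretch and a selected part, always keeping the ends of $G$ on $\alpha$ and $\beta$.

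At the start of each stretch the current map has credits at least $J$. For the first stretch this is the hypothesis, and for the others it holds because $\psi_k$ has credits at least $k$. So one application of (I) for $\ell$ carries the map through the whole stretch, with floors at least $\kappa j$.

In the selected part of a shared block $k$, we have $\alpha\res m_k=\psi_k(u)$ and $\beta\res m_k=\psi_k(v)$, where $u$ and $v$ have depth at least $J$. Since $\psi_k$ is faithful, $u\equiv_{a\wedge b}v$. By Lemma \ref{lem:free}(2), the current map $G\to S_{n_k}$ lifts to $\Theta_k$, with ends $u,v$ and with depths at least $j$. Compose this lift with $\psi_k$. As $\psi_k$ is safe, this step is clean and has floors at least $j$.

The resulting extension $\psi$ has floors at least $j$ and satisfies the clause about forbidden nodes. Every shared block is $j$-good for every $\psi(x)$. Let $\varphi(x)\preceq\rho\preceq\psi(x)$, with $|\rho|=i$. A completed block which is not $j$-good for $\rho$ is either completed at $\varphi(x)$ and not $J$-good for it, or is the one block straddling level $n$, or is not $J$-good for one of $\alpha$ and $\beta$. Therefore
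\[ \bad_j(\rho)\le\bad_J(\varphi(x))+\bad_J(\alpha\res i)+\bad_J(\beta\res i)\le\frac{3\blk(\rho)}{J}\le\frac{\blk(\rho)}{j}. \]
So $\ell^+(\rho)\ge j$, as required.
\end{proof}

\subsection{Conditions}

For a node $\sigma$ of a system, let $T(\sigma,j)$ consist of the predecessors of $\sigma$ together with the clean extensions of $\sigma$ with floor at least $j$. This is a computable tree. For paths, $Y\equiv_aZ$ means that $Y\res n\equiv_aZ\res n$ for all $n$.

\begin{definition}
A \emph{condition} $p$ consists of an $L$-system with constant $\kappa$, a \emph{stem} $\sigma$, a number $j\ge3$ with $\ell(\sigma)\ge\kappa j$, and \emph{coordinates}. We write $T_p=T(\sigma,j)$. The coordinates are, for each $a\in L$, a space $Q_a$ and a primitive recursive level-preserving tree homomorphism $\tau\mapsto\tau_a$ from $S$ to $Q_a$, such that:
\begin{itemize}
\item[(C1)] if $\tau\equiv_a\tau'$, then $\tau_a=\tau'_a$;
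\item[(C2)] if $Y,Z\in[T_p]$ and $Y_a=Z_a$, then $Y\equiv_aZ$.
\end{itemize}
A condition $q$ \emph{extends} $p$ if its lattice contains $L$, it has the same spaces $Q_a$ for $a\in L$, its stem is at least as long, and there is a level-preserving tree homomorphism $\pi\colon T_q\to T_p$ with $(\pi\tau)_a=\tau_a$ for all $a\in L$.
\end{definition}

We say that $p$ \emph{forces} a statement about the $X_a$ if it is true of the $Y_a$ for every $Y\in[T_p]$. There are two basic ways to extend a condition.

A \emph{refinement} $(\sigma',j')$ of $p$ keeps the system and coordinates, and has $\sigma\preceq\sigma'\in T_p$, $j'\ge j$, and $\ell(\sigma')\ge\kappa j'$. By (E), for every $j'\ge j$ there are refinements $(\sigma',j')$ with $\ell(\sigma')$ as large as we like.

If $\ell(\sigma)\ge2\kappa^2j$, we can instead run the procedure with $k_0=|\sigma|$ and an attainable goal, and replace $\ell$ by $\ell^+$. We call this \emph{selecting} for the goal. It gives a condition $q$ with $T_q\subseteq T_p$, and Lemma \ref{lem:select}(2) applies to any two paths through $T_q$.

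\begin{lemma}\label{lem:compact}
Let $\Phi$ and $\Psi$ be functionals which are total on $[T_p]$. Their values on $[T_p]$ are computably bounded. If $\Phi^Y=\Phi^Z$ implies $\Psi^Y=\Psi^Z$ for $Y,Z\in[T_p]$, then $\Psi^Y\le_{tt}\Phi^Y$ for all $Y\in[T_p]$.
\end{lemma}

\begin{proof}
By K\"onig's lemma, for each $n$ there is a level of $T_p$ on which every node computes the first $n$ values of both functionals. Under the extra hypothesis there are also a $u$ and a level on which every node computes $\Phi\res u$ and $\Psi\res n$, and on which agreement about the former implies agreement about the latter. These can be found by search.
\end{proof}

\begin{lemma}\label{lem:add}
If $p$ has lattice $L$ and $L\subseteq L'$, then $p$ has an extension with lattice $L'$.
\end{lemma}

\begin{proof}
Refine $p$ so that $\ell(\sigma)\ge2\kappa^2j$. Apply Lemma \ref{lem:enlarge}, and let $\sigma'$ be a preimage of $\sigma$ with the same credit. Then $\pi$ takes $T(\sigma',j)$ into $T_p$. By Lemma \ref{lem:enlarge}(1), the goal ``$\pi\psi$ is faithful for the relations from $L$'' is attainable. Run the procedure for this goal with $k_0=|\sigma'|$. Let $q$ have the resulting system, stem $\sigma'$, and the same $j$.

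For $a\in L$ put $\tau_a=(\pi\tau)_a$. For $a\in L'\setminus L$ let $Q_a=S'/{\equiv_a}$, and let $\tau_a$ be the class of $\tau$. The only thing to check is (C2) for $a\in L$. Suppose that $Y,Z\in[T_q]$ and $Y\not\equiv_aZ$. By Lemma \ref{lem:select}(2), there is a $k$ with $Y\res n_k\not\equiv_aZ\res n_k$ such that $Y$ and $Z$ pass through some $\psi_k(u)$ and $\psi_k(v)$. Since $g_k$ is a map, $u\not\equiv_av$. By the goal, $\pi Y\not\equiv_a\pi Z$. Now (C2) for $p$ gives $Y_a\ne Z_a$.
\end{proof}

\subsection{Initial segment requirements}

From now on, the lattice elements mentioned in a requirement are assumed to be in the lattice $L$ of the given condition.

We will twice select for a goal made up of finitely many tasks, in the following setting. Given $p=(\sigma,j)$, fix a refinement $p'=(\sigma',\kappa j)$ with $\ell(\sigma')\ge2\kappa^3j$. The selection will be applied to $p'$. Given a map $g\colon\Theta\to S_n$ with $n\ge|\sigma'|$, call $x\in\Theta$ \emph{live} if $g(x)\in T_{p'}$. Every safe extension of $g$ takes live points into $T_p$. Call a safe faithful extension of $g$ \emph{ample} if its credits are at least $\kappa n$. Ample extensions exist by (E).

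\begin{lemma}\label{lem:zigzag}
Let $\varphi$ be an ample extension of $g$, let $x$ be live, and let $y\ne x$ be in $\Theta$. There is a refinement $r$ of $p$ with the following property. If $\alpha\equiv_{d(x,y)}\beta$ are nodes of $T_r$ on the same level which extend its stem, then there are ample extensions $\psi_1,\ldots,\psi_6$ of $g$, all extending $\varphi$, with
\[ \psi_1(x)=\alpha,\qquad\psi_6(x)=\beta,\qquad
\psi_i(y)=\psi_{i+1}(y)\ \ (i=1,3,5),\qquad\psi_i(x)=\psi_{i+1}(x)\ \ (i=2,4). \]
\end{lemma}

\begin{proof}
Let $G$ be the chain formed from six copies of $\Theta$, glued alternately at $y$ and at $x$, so that both ends are copies of $x$. It has type $(e,e)$, where $e=d(x,y)$. Let $J\ge j$ be given by (I) for $G$ and the floor $\kappa n$. By (E), $\varphi$ has a safe extension $\varphi'$ with credits at least $\kappa J$. Its floors are at least $n$, so it is a safe extension of $g$. Since $x$ is live, $r=(\varphi'(x),J)$ is a refinement of $p$. Given $\alpha$ and $\beta$, apply (I) to the map on $G$ which is $\varphi'$ on each copy. Let $\psi_i$ be the restriction of the result to the $i$th copy.
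\end{proof}

We use the convention that computations with a node $\tau$ as oracle run for at most $|\tau|$ steps.

\begin{lemma}\label{lem:total}
Every condition $p$ has an extension which forces $\Phi^{X_a}$ to be partial or forces it to be total.
\end{lemma}

\begin{proof}
If there are a refinement $r$ and an $i$ such that $\Phi^{\tau_a}(i)\uparrow$ for all $\tau\in T_r$, then $r$ forces partiality. Suppose that there are none. Consider the goal
\[ \Phi^{\psi(x)_a}(i)\downarrow\quad\text{for all live $x$ and all $i\le k$.} \]
To attain it, start with an ample extension and deal with the pairs $(x,i)$ one at a time. For each pair apply Lemma \ref{lem:zigzag} with any $y\ne x$. Take $\alpha=\beta\in T_r$, extending the stem, with $\Phi^{\alpha_a}(i)\downarrow$, and continue with $\psi_1$.

Let $q$ be obtained from $p'$ by selecting for this goal. Each $Y\in[T_q]$ passes through some $\psi_k(x)$ for infinitely many $k$. These $x$ are live, because $T_q\subseteq T_{p'}$. So $\Phi^{Y_a}$ is total.
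\end{proof}

\begin{lemma}\label{lem:M}
Every condition has an extension which forces $\mc M_{a,\Phi}$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:total} we may assume that $p$ forces totality. Fix an increasing computable function $m$ such that $\Phi^{\tau_a}(i)\downarrow$ for all $\tau\in T_p$ with $|\tau|\ge m(i)$. Say that two nodes of $T_p$ on the same level \emph{split} if, for some $i$, that level is at least $m(i)$ and they give different values at $i$.

For a refinement $r$ of $p$, let $K(r)$ be the set of $c\in L$ such that no two $\equiv_c$-equivalent nodes of $T_r$ split. This set is closed upwards, contains $a$ by (C1), and can only grow under refinement. Since $L$ is finite, after refining $p$ we may assume that $K(r)=K(p)$ for all refinements $r$.

We claim that $K(p)$ is closed under meets. Let $c,c'\in K(p)$. Let $G$ be the chain of type $(c,c')$ whose pieces have two points each, and let $J\ge j$ be given by (I) for $G$ and $j$. Take a refinement $r=(\rho,J)$. Suppose that $\alpha\equiv_{c\wedge c'}\beta$ in $T_r$ split. Apply (I) to the constant map with value $\rho$. We get seven nodes of $T_p$ on one level, running from $\alpha$ to $\beta$, in which consecutive nodes are $\equiv_c$ or $\equiv_{c'}$. Two consecutive nodes must split, a contradiction. So $c\wedge c'\in K(r)=K(p)$.

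Let $b$ be the least element of $K(p)$. If $Y,Z\in[T_p]$ and $Y_b=Z_b$, then $Y\equiv_bZ$ by (C2), and hence $\Phi^{Y_a}=\Phi^{Z_a}$. To obtain the converse, consider the goal
\[ \psi(x)\text{ and }\psi(y)\text{ split, for all live $x,y$ with $x\not\equiv_by$.} \]
Again we start with an ample extension and deal with the pairs one at a time. For a pair $x,y$, let $r$ be as in Lemma \ref{lem:zigzag}. Since $b\not\le d(x,y)$, we have $d(x,y)\notin K(r)$. So there are $\alpha\equiv_{d(x,y)}\beta$ in $T_r$ which split. The seven nodes
\[ \alpha=\psi_1(x),\ \psi_1(y),\ \psi_2(x),\ \psi_3(y),\ \psi_4(x),\ \psi_5(y),\ \psi_6(x)=\beta \]
lie on one level of $T_p$, so two consecutive ones split. Thus $\psi_i(x)$ and $\psi_i(y)$ split for some $i$, and we continue with this $\psi_i$. So the goal is attainable.

Let $q$ be obtained from $p'$ by selecting for this goal. Suppose that $Y,Z\in[T_q]$ and $Y_b\ne Z_b$. Then $Y\not\equiv_bZ$ by (C1). By Lemma \ref{lem:select}(2), for some large $k$ these paths pass through $\psi_k(x)$ and $\psi_k(y)$, where $x$ and $y$ are live and $x\not\equiv_by$. Hence $\Phi^{Y_a}\ne\Phi^{Z_a}$. By Lemma \ref{lem:compact}, $q$ forces that $\Phi^{X_a}$ is computably bounded and that $\Phi^{X_a}\equiv_{tt}X_b$.
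\end{proof}

\begin{lemma}\label{lem:N}
If $a\not\le b$, then every condition has an extension which forces $\mc N_{a,b,\Phi}$.
\end{lemma}

\begin{proof}
We may assume that $p$ forces $\Phi^{X_b}$ to be total. Take the table $\{x,y\}$ with $d(x,y)=b$, and map both points to $\sigma$. Apply (E) repeatedly, each time asking for a higher level and for credits at least $\kappa j$. This gives $Y,Z\in[T_p]$ with $Y\equiv_bZ$ and $Y\not\equiv_aZ$, each having infinitely many nodes of credit at least $\kappa j$. Then $Y_b=Z_b$ and $Y_a\ne Z_a$. So for one of the two paths, say $Y$, we have $\Phi^{Y_b}\ne Y_a$. Refine $p$ by moving the stem to a node of $Y$ which witnesses this and has credit at least $\kappa j$.
\end{proof}

\subsection{Speed requirements}

\begin{lemma}\label{lem:L}
If $b\in D$, then every condition has an extension which forces $\mc L_{b,T}$.
\end{lemma}

\begin{proof}
Let $G$ be the chain of type $(b,b)$ whose pieces have two points each. Let $J\ge j$ be given by (I) for $G$ and the floor $\kappa j$, and take a refinement $r=(\rho,J)$ of $p$. Put
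\[ V=\{\tau_b : \tau\preceq\rho,\text{ or $\tau$ extends $\rho$ with floor at least $J$}\}. \]
This definition ignores the forbidden nodes, so $V$ is a primitive recursive tree. The condition $r$ forces $X_b\in[V]$. If $V\subseteq T$ we are done.

Otherwise there is a $\tau$ extending $\rho$, with floor at least $J$, such that $\tau_b\notin T$. Apply (I) to the constant map with value $\rho$, taking $\alpha=\beta=\tau$, and let $\tau'=\psi(z_1)$. Then $\tau'\equiv_b\tau$, and $\tau'$ has floor at least $\kappa j$ over $\rho$. The point $z_1$ is $\equiv_e$ to an end only if $e\le b$. Every such $e$ is in $D$, because $D$ is closed downwards. So $\tau'$ is a clean extension of $\rho$, even if $\tau$ is not. Thus $(\tau',j)$ is a refinement of $p$. Since $\tau'_b=\tau_b$, it forces $X_b\notin[T]$.
\end{proof}

\begin{lemma}\label{lem:S}
If $a\notin D$, then every condition has an extension which forces $\mc S_{a,U}$.
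\end{lemma}

\begin{proof}
Let $q_0$ be the extension constructed in Lemma \ref{lem:add} with $L'=L$, and let $n_k$ for $k\ge k_0$ be the levels at which its blocks begin. By Lemmas \ref{lem:enlarge}(2) and \ref{lem:select}(3), we may computably forbid one further $\equiv_a$-class on each level $n_k$ with $k>k_0$ and still have a system with the same constant.

For each $i$, put $n=n_{k_0+1+i}$. Search for a level $m\ge n$ such that any two nodes of $T_{q_0}$ on level $m$ with the same $a$-coordinate have $\equiv_a$-equivalent predecessors on level $n$. There is one by (C2) and K\"onig's lemma. If some $\tau\in T_{q_0}$ on level $m$ has $\tau_a\in U_i$, let $\tau^i$ be the first such node, and declare the $\equiv_a$-class of $\tau^i\res n$ to be $a$-forbidden. Let $q$ be the resulting condition, and let
\[ T=\{\tau_a:\tau\in T_q\}. \]
This is a computable tree, and $Y_a\in[T]$ for every $Y\in[T_q]$.

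Suppose that $Y\in[T_q]$ and $Y_a\in[U_i]$. Then $\tau^i$ is defined, and $(\tau^i)_a\in U_i$. Any node of $T_{q_0}$ with this $a$-coordinate passes through the class which we forbade, and so is not in $T_q$. Hence $(\tau^i)_a\notin T$, and $U_i\not\subseteq T$. So $U$ is not a uniform base for $Y_a$.
\end{proof}

\subsection{Construction of the paths $X_a$}

Let $p_0$ have the trivial system, the stem on level $3$, $j=3$, and the identity map as its coordinate. Build a sequence $p_0,p_1,\ldots$ in which each condition extends the previous one. Use Lemma \ref{lem:add} to put each $a\in\Lambda$ into the lattice $L_s$ of some $p_s$. From then on $Q_a$ is fixed. There are countably many requirements, and each is forced at some stage after its lattice elements have appeared, by Lemmas \ref{lem:M}--\ref{lem:S}. Use refinements to make the lengths of the stems $\sigma_s$ tend to infinity.

The nodes $(\sigma_s)_a$ form an increasing sequence in $Q_a$. Let $X_a$ be the path which they determine, and let $\mathbf{x}_a$ be its Turing degree.

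\section{Verification}

For each $s$, the later stems project to arbitrarily long nodes of $T_{p_s}$. By K\"onig's lemma there is a $Y\in[T_{p_s}]$ with $Y_a=X_a$ for all $a\in L_s$. So everything forced by some $p_s$ is true of the $X_a$, and all of the requirements are met.

\subsection{Initial segment}

Let $a\le b$ be in $L_s$. For $Y,Z\in[T_{p_s}]$, if $Y_b=Z_b$ then $Y\equiv_bZ$ by (C2). Then $Y\equiv_aZ$, and so $Y_a=Z_a$ by (C1). By Lemma \ref{lem:compact}, $X_a\le_{tt}X_b$. If $a\not\le b$, then $X_a\not\le_TX_b$ by the $\mc N$ requirements. Thus $a\mapsto\mathbf{x}_a$ is an order embedding. By the $\mc M$ requirements its range is closed downwards in the Turing degrees.

\subsection{Hyperimmune-free}

By the $\mc M$ requirements, every function computable from $X_a$ is computably bounded. So each $\mathbf{x}_a$ is hyperimmune-free.

\subsection{Low for speed}

If $b\in D$, then by the $\mc L$ requirements the primitive recursive subtrees of $Q_b$ form a uniform base for $X_b$. By Lemma \ref{lem:tt} and Theorem \ref{thm:char}, $\mathbf{x}_b$ is low for speed.

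Now let $a\notin D$, and suppose that $Z\in\mathbf{x}_a$ is low for speed. By the $\mc M$ requirements, $Z\equiv_{tt}X_b$ for some $b$, and necessarily $b=a$. By Theorem \ref{thm:char} and Lemma \ref{lem:tt}, $X_a$ has a uniform base. This contradicts the $\mc S$ requirements, and completes the proof of Theorem \ref{thm:main}. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
For (1), let $\Lambda$ be the four-element Boolean algebra, and let $D$ consist of all its elements except the top. For (2), we use the hereditary undecidability of the theory of finite lattices: no decidable set of sentences in the language $\{\le\}$ contains all logically valid sentences and consists only of sentences true in every finite lattice (see \cite{Lerman}). Consider the sentences which hold in every lower cone of the partial order of low for speed degrees. They include the valid sentences. By Theorem \ref{thm:main} with $D=\Lambda$, they are all true in every finite lattice. So this set of sentences is undecidable, and it is many-one reducible to the theory of the partial order.
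\end{proof}

\end{document}
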